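\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\Lc}{\mathcal L^c_\kappa}
\newcommand{\Ls}{\mathcal L^1_\kappa}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\DG}{\mathrm{DG}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\monus}{\mathbin{\dot{-}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}

\title{The $\Delta$-closure of Cartagena logic: a direct proof}
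\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kivimäki, Väänänen and Villaveces proved that, for $\kappa=\beth_\kappa$,
Cartagena logic $\Lc$ is strictly weaker than Shelah's logic $\Ls$ and has
$\Ls$ as its $\Delta$-closure. Their proof rests on Shelah's interpolation
and characterization theorems. We give a short proof from the definitions.
One strategy in Shelah's game shows that an $\Ls$-sentence is decided by a
suitable directed family of small submodels, and Cartagena logic can describe
such families. Interpolation follows from the same lemma, by estimating the
rank of a well founded relation in two ways. Neither undefinability of well
order nor nonstandard models are needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{A direct approach to the approximation theorem}

Lindström \cite{Li} characterized first order logic by its model-theoretic
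properties. Four decades later Shelah \cite{Sh} found an infinitary logic
$\Ls$ with a characterization of the same kind, and with interpolation. Its
sentences are classes of structures specified by a game, and no rules for
generating them are known. Kivimäki, Väänänen and Villaveces \cite{KVV}
introduced Cartagena logic $\Lc$, which is given by formation rules, and showed
that it approximates $\Ls$ in the following sense.

\begin{main}[{\cite[Section 4.3]{KVV}}]
Let $\kappa=\beth_\kappa$. Then:
\begin{enumerate}
\item $\Lc<\Ls$.
\item $\Delta(\Lc)=\Ls$.
\item $\Lc$ is not $\Delta$-closed, and interpolation fails for it.
\item Interpolation holds for $\Delta(\Lc)$.
\end{enumerate}
\end{main}

In \cite{KVV}, the inequality $\Lc\le\Ls$ is obtained by way of an auxiliary
game, and its strictness uses an example of Väänänen and Veli\v{c}kovi\'c
\cite{VV}. Items (2) and (4) are deduced from Shelah's second characterization
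theorem and his interpolation theorem \cite[3.10 and 3.13]{Sh}, which contain
most of the work. Shelah's route to interpolation follows Lindström's method.
One verifies that $\Ls$ has the closure properties of an abstract logic and
proves a strong form of undefinability of well order. One then codes the games
in a model of set theory, passes to a nonstandard model, and plays along a
descending sequence of its ordinals. A variant of Shelah's Lindström theorem,
based on submodel relations, is given in \cite{VV}.

The proof below uses none of these results. It has four steps.
\begin{itemize}
\item One induction on Cartagena formulas gives both $\Lc\le\Ls$ and the
example needed for strictness.
\item The Covering Lemma shows that a structure is equivalent, in Shelah's
game, to every member of a suitable directed family of its submodels.
\item If two disjoint projective classes could not be separated, the small
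fragments of positions in the game would carry a well founded relation whose
rank is too large for the number of their isomorphism types. Well foundedness
comes from the Covering Lemma for chains.
\item The Covering Lemma for the family of all small elementary submodels
gives an explicit projective definition, in $\Lc$, of each $\Ls$-sentence.
\end{itemize}
The main saving is in the third step. It works directly with the given
structures, so no strategy has to be described by a sentence. This removes
relativization, substitution, undefinability of well order and models of set
theory from the proof.

Several ideas are borrowed. The refinement of partitions in Lemma \ref{bf}
and the last conjunct of the sentence \eqref{sentence} come from \cite{KVV}.
The strategy in the Covering Lemma extends to directed families Shelah's
argument for unions of countable chains, and the use of countable covers to
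obtain projective definitions is also his \cite{Sh}. Counting isomorphism
types of small models is the usual way to prove undefinability of well order,
as in \cite[Section 3.3]{KVV}; here the count is applied to the game itself.
Obtaining separation from a bound on ranks is familiar from descriptive set
theory and from Vaught's treatment of $\LL_{\omega_1\omega}$ \cite{Va}.

\subsection*{Organization of the paper and notation}

Section \ref{sdef} recalls the definitions. Section \ref{sexp} carries out the
first step above, Section \ref{smod} the second and third, and Section
\ref{sdelta} the last.

We fix $\kappa=\beth_\kappa$, regular or singular. As in \cite{KVV},
$\LL_{\kappa\omega}$ means $\bigcup_{\lambda<\kappa}\LL_{\lambda^+\omega}$, and
signatures are relational and have size $<\kappa$. The same letter denotes a
structure and its universe. The \emph{field} of a map is the union of its
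domain and range, and $m\monus n=\max\{m-n,0\}$. Products of ordinals are
ordinal products, so $\gamma<\alpha$ implies $2\gamma+1<2\alpha$ and
$\omega\gamma+n<\omega\alpha$ for all $n<\omega$.

Signatures may be many-sorted. Sorts are nonempty, are preserved by maps, and
count towards the size of the signature. If that size is at most the infinite
cardinal $\theta$, we fix a sort for each coordinate in $\theta$, using every
sort $\theta$ times, and $M^\theta$ consists of the tuples with this pattern of
sorts. Thus every subset of $M$ of size $\le\theta$ is contained in the range of
a member of $M^\theta$. An equation between different sorts is read as false.

\section{Definition of the two logics}\label{sdef}

All definitions in this section follow \cite{KVV}.

\subsection{Syntax of Cartagena logic}

A \emph{Boolean variable} $X$ takes as values the subsets of a cardinal
$\nu<\kappa$, and comes with a tuple $\bar x=(x_i)_{i<\nu}$ of ordinary
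variables. An \emph{$X$-conjunction} is an expression
$\bigwedge_{u\in p(X)}\psi_u$. Here $p$ is a monotone function with
$p(A)\subseteq\mathcal P(A)$ for all $A\subseteq\nu$, the variable $X$ does not
occur in $\psi_u$, and $x_i$ is free in $\psi_u$ only if $i\in u$. The
\emph{$X$-disjunctions} are defined dually. A formula is \emph{downwards
correct} for $X$ if it is built with $\neg,\bigwedge,\bigvee,\exists x,\forall x$
from $X$-conjunctions occurring positively, $X$-disjunctions occurring
negatively, and formulas in which neither $X$ nor any $x_i$ is free.

Write $\phi_A$ for $\phi$ with $A$ substituted for $X$. For $f:\nu\to\omega$,
let $\WW_f=\{f^{-1}\{n\}:n<\omega\}$.

\begin{de}[Cartagena logic]
The formulas of $\Lc$ are generated from the atomic ones by the operations of
$\LL_{\kappa\omega}$, by $X$-conjunctions and $X$-disjunctions, and by the
\emph{Cartagena quantifiers}
\begin{equation}\label{quant}
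\exists\bar x\bigvee_{f:\nu\to\omega}\ \bigwedge_{X\in\WW_f}\phi,
\qquad
\forall\bar x\bigvee_{f:\nu\to\omega}\ \bigwedge_{X\in\WW_f}\phi.
\end{equation}
In \eqref{quant}, $\phi$ must be downwards correct for $X$, and $x_i$ may be
free in $\phi_A$ only if $i\in A$. The dual quantifiers are obtained by
negation. Within one formula, the lengths of all conjunctions, disjunctions and
tuples have a common bound below $\kappa$.
\end{de}

Shrinking the value of $X$ weakens each $X$-conjunction and strengthens each
$X$-disjunction. Hence the formula $\phi$ in \eqref{quant} satisfies
\begin{equation}\label{mono}
\phi_A\models\phi_B\qquad\text{whenever }B\subseteq A.
\end{equation}

From now on, free Boolean variables are assumed to have been given values, and
we regard the $\phi_A$ as the immediate subformulas of \eqref{quant}. The
\emph{rank} of a formula is the supremum of the ranks of its immediate
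subformulas, plus one if it begins with a quantifier of either kind. A formula
is a well founded tree whose branching is bounded below $\kappa$, so its rank
is $<\kappa$. It has \emph{width} $\le\theta$ if all its quantified tuples have
length $\le\theta$.

\subsection{Shelah's logic}

\begin{de}[Delayed game]
Let $\theta$ be an infinite cardinal, and let $M,N$ be structures in one
signature, replaced by disjoint copies if necessary. A \emph{state} of
$\DG^\beta_\theta(M,N)$ is a triple $(\alpha,\pi,h)$. It consists of a
\emph{clock} $\alpha\le\beta$, a partial isomorphism $\pi$ from $M$ to $N$, and a
partial \emph{height} function $h$ from $M\cup N$ to $\omega$ whose domain
includes the field of $\pi$. Play begins at $(\beta,\emptyset,\emptyset)$.

At $(\alpha,\pi,h)$, player I chooses $\gamma<\alpha$ and a set $A$ of size
$\le\theta$ contained in $M$ or in $N$. Player II must answer with a state
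$(\gamma,\pi',h')$ such that
\begin{itemize}
\item $\pi\subseteq\pi'$ and $A\cup\dom(h)\subseteq\dom(h')$;
\item $h'(a)=h(a)\monus1$ for all $a\in\dom(h)$;
\item every $a$ with $h'(a)=0$ is in the field of $\pi'$.
\end{itemize}
A player with no legal move loses.
\end{de}

A state is \emph{winning} if II has a winning strategy from it, and II
\emph{wins} the game if the initial state is winning. At a winning state she can
answer every move with another winning state.

\begin{de}[Shelah's logic]
Let $\sim^\beta_\theta$ be the transitive closure of the relation ``II wins
$\DG^\beta_\theta(M,N)$''. An \emph{$\Ls$-sentence} in the signature $\tau$ is a
class of $\tau$-structures closed under $\sim^\beta_\theta$ for some
$\beta,\theta<\kappa$.
\end{de}

Such a class is closed under isomorphism, and its complement is again a
sentence. It remains closed under $\sim^\beta_\theta$ when $\beta$ and $\theta$
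are increased. Our $\DG^\beta_\theta$ is called $\DG^\beta_{\theta^+}$ in
\cite{KVV}; as $\kappa$ is a limit cardinal, the logic is the same.

\subsection{Projective classes}

A class of $\tau$-structures is \emph{projective} in a logic $\LL$ if it is the
class $\KK\rest\tau$ of reducts of some $\LL$-definable class $\KK$. The signature
of $\KK$ may have additional sorts. The logic is \emph{$\Delta$-closed} if it
defines every projective class whose complement is projective, and
$\Delta(\LL)$ is the least $\Delta$-closed logic above $\LL$. We use
\emph{interpolation} in its standard equivalent form: given two disjoint
projective classes, some definable class contains the first and is disjoint
from the second. This clearly implies being $\Delta$-closed. See
\cite[II.7]{BF}.

\section{Expressive power of Cartagena logic}\label{sexp}

This section gives a criterion for two structures to agree on Cartagena
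sentences, and applies it twice.

\subsection{A back-and-forth criterion}

\begin{de}
Let $I$ be a set of partial isomorphisms from $M$ to $N$. A map $\pi$
\emph{$\theta$-extends into} $I$ if every subset of $M$ of size $\le\theta$ is
covered by the domains of countably many extensions of $\pi$ in $I$, and every
such subset of $N$ is covered by the ranges of countably many extensions of
$\pi$ in $I$.
\end{de}

\begin{lem}\label{bf}
Let $I_\alpha$, for $\alpha\le\beta$, be nonempty sets of partial isomorphisms
from $M$ to $N$. Suppose that each member of $I_\alpha$ $\theta$-extends into
$I_\gamma$ whenever $\gamma<\alpha$. Then $M$ and $N$ agree on all Cartagena
sentences of rank $\le\beta$ and width $\le\theta$.
\end{lem}

\begin{proof}
We show by induction on formulas of width $\le\theta$ that each $\pi\in I_\alpha$
preserves the truth value of those of rank $\le\alpha$. Atomic formulas and
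connectives are immediate. For an ordinary quantifier, apply the hypothesis to
singletons.

Consider a formula \eqref{quant} of rank $\gamma+1\le\alpha$, with parameters
$\bar c$ from $\dom(\pi)$. Let $\chi(\bar x,\bar c)$ be its part after
$\exists\bar x$ or $\forall\bar x$. Given a value $\bar a$ for $\bar x$ in $M$,
choose extensions $\pi_n\in I_\gamma$ of $\pi$ and $g:\nu\to\omega$ such that
$a_i\in\dom(\pi_{g(i)})$ for all $i$. Put $b_i=\pi_{g(i)}(a_i)$. If $g$ has the
constant value $n$ on $A$, the induction hypothesis for $\pi_n$ gives
\[
M\models\phi_A(\bar a,\bar c)\iff N\models\phi_A(\bar b,\pi\bar c),
\]
because $x_i$ is not free in $\phi_A$ for $i\notin A$. By \eqref{mono}, the
meaning of $\chi$ does not change if we allow only those $f$ for which $\WW_f$
refines $\WW_g$. Therefore
\[
M\models\chi(\bar a,\bar c)\iff N\models\chi(\bar b,\pi\bar c).
\]
Symmetrically, every $\bar b$ in $N$ has a partner $\bar a$ in $M$ for which this
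equivalence holds. This settles both quantifiers.
\end{proof}

\subsection{Two applications}

\begin{prop}\label{below}
If II wins $\DG^{\omega\beta+1}_\theta(M,N)$, then $M$ and $N$ agree on all
Cartagena sentences of rank $\le\beta$ and width $\le\theta$. Hence $\Lc\le\Ls$.
\end{prop}

\begin{proof}
Let $I_\alpha$ be the set of maps that occur in winning states with clock
$>\omega\alpha$. Take such a state, with map $\pi$, an ordinal $\gamma<\alpha$,
and a set $A$ of size $\le\theta$ in either structure. Let I play $A$ with clock
$\omega\alpha$, and let $s$ be a winning answer. For each $n\ge1$ separately,
let I continue from $s$ by playing the empty set with clocks
$\omega\gamma+n,\dots,\omega\gamma+1$, while II keeps to winning states. The
final map $\pi_n$ extends $\pi$ and lies in $I_\gamma$. Its field contains all
elements that have height $\le n$ in $s$. So the fields of the $\pi_n$ cover
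$A$, and Lemma \ref{bf} applies.
\end{proof}

A proof of the next fact is sketched in \cite{KVV}.

\begin{prop}\label{reals}
$(\R,<)$ and $(\R\setminus\{0\},<)$ satisfy the same Cartagena sentences.
\end{prop}

\begin{proof}
Let $I$ be the set of increasing bijections $\pi:C\to D$ between compact sets
$C\subseteq\R$ and $D\subseteq\R\setminus\{0\}$. Fix such a $\pi$, and read
$\pi(\pm\infty)$ as $\pm\infty$. The components of $\R\setminus C$ are the
countably many intervals $(c,c')$ with $c,c'$ consecutive in
$C\cup\{\pm\infty\}$. Those of $\R\setminus D$ are the corresponding intervals
$(\pi c,\pi c')$. For each of them write
\[
(c,c')=\bigcup_{n<\omega}J_n,\qquad
(\pi c,\pi c')\setminus\{0\}=\bigcup_{n<\omega}J_n',
\]
with $J_n,J_n'$ nondegenerate compact intervals. Adding to $\pi$ any one of the
increasing affine bijections $J_n\to J_n'$ gives a member of $I$. These countably
many extensions cover both structures. Apply Lemma \ref{bf} with every
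$I_\alpha$ equal to $I$.
\end{proof}

\section{Model theory of Shelah's logic}\label{smod}

We now prove the Covering Lemma and deduce interpolation from it. Fix an ordinal
$\beta<\kappa$ and an infinite cardinal $\theta<\kappa$, and consider signatures
of size $\le\theta$. Put
\[
\lambda=\beth_{2\beta+1}(\theta).
\]
Then $\theta<\lambda=\lambda^\theta$ and
$\lambda\le\beth_{\theta+2\beta+1}<\kappa$. Sets and structures of size
$\le\lambda$ are called \emph{small}.

\subsection{Small submodels}

This subsection is standard; compare \cite{Be}. A \emph{tuple} in $M$ will be a
concatenation of finitely many members of $M^\theta$, possibly none.

\begin{de}
By recursion on $\alpha$, let $\tp^M_\alpha(\bar a)$ be the pair consisting of the
atomic type of the tuple $\bar a$ and the set
\[
\bigl\{(\gamma,\tp^M_\gamma(\bar a\bar b)):\gamma<\alpha,\ \bar b\in M^\theta\bigr\}.
\]
Write $N\preceq M$ if $N$ is a substructure of $M$ and
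$\tp^N_\alpha(\bar a)=\tp^M_\alpha(\bar a)$ for all $\alpha\le2\beta$ and all
tuples $\bar a$ in $N$.
\end{de}

The definition gives at once:
\begin{equation}\label{coh}
\text{if }N\preceq M,\ N'\preceq M\text{ and }N\subseteq N',
\text{ then }N\preceq N'.
\end{equation}

\begin{lem}\label{lst}
Every small subset of $M$ is contained in a small $N\preceq M$.
\end{lem}

\begin{proof}
There are at most $2^\theta$ atomic types, so by induction $\tp_\alpha$ takes at
most $\beth_{\alpha+1}(\theta)$ values. For each tuple $\bar a$ and each
$\gamma<2\beta$, choose one witness $\bar b\in M^\theta$ for every value of
$\tp^M_\gamma(\bar a\bar b)$. Close the given set under these choices in
$\theta^+$ steps. The result $N$ is small because $\lambda^\theta=\lambda$. Every
tuple in $N$ appears at some stage, so its witnesses lie in $N$. Induction on
$\alpha\le2\beta$ now shows that $\tp^N_\alpha$ and $\tp^M_\alpha$ agree on tuples
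in $N$.
\end{proof}

\subsection{Covering Lemma}

\begin{de}
A \emph{cover} of $M$ is a nonempty family $\FF$ of substructures of $M$,
directed under $\preceq$, such that every subset of $M$ of size $\le\theta$ is
contained in the union of countably many members of $\FF$.
\end{de}

Note that the members of $\FF$ are not required to be $\preceq M$.

\begin{lem}[Covering Lemma]\label{cover}
If $\FF$ is a cover of $M$ and $N\in\FF$, then II wins $\DG^\beta_\theta(M,N)$.
\end{lem}

\begin{proof}
Call a subset of $M$ \emph{bounded} if it is contained in a member of $\FF$.
Finite unions of bounded sets are bounded. Treating the two sides of the game as
disjoint, II maintains the following at each state $(\alpha,\pi,h)$.
\begin{enumerate}
\item[(i)] The map $\pi$ is $\bar a\mapsto\bar b$, where $\bar a$ is bounded and
$\tp^P_{2\alpha}(\bar a)=\tp^N_{2\alpha}(\bar b)$ for every $P\in\FF$ containing
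$\bar a$.
\item[(ii)] $|\dom(h)|\le\theta$, and $\{a\in M:h(a)\le n\}$ is bounded for each
$n<\omega$.
\end{enumerate}
Since $\FF$ is directed under $\preceq$, it is enough to check the equality in
(i) for one $P$. At the initial state take $P=N$.

Suppose that I plays $\gamma<\alpha$ and $A$. Player II lowers the old heights as
the rules require. If $A$ is on the side of $N$, its new elements receive height
$0$. Otherwise she covers $A$ by $P_0,P_1,\ldots\in\FF$, and each new element $a$
receives as its height the least $n$ with $a\in P_n$. Condition (ii) still
holds. So some $P\in\FF$ contains $\bar a$ and all elements of $M$ that now have
height $0$.

Choose $\bar c\in P^\theta$ and $\bar d'\in N^\theta$ that include all elements of
height $0$ on their respective sides. Since $2\gamma<2\gamma+1<2\alpha$,
condition (i) yields first $\bar d\in N^\theta$ and then $\bar c'\in P^\theta$ with
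\[
\tp^P_{2\gamma+1}(\bar a\bar c)=\tp^N_{2\gamma+1}(\bar b\bar d),\qquad
\tp^P_{2\gamma}(\bar a\bar c\bar c')=\tp^N_{2\gamma}(\bar b\bar d\bar d').
\]
She plays the map $\bar a\bar c\bar c'\mapsto\bar b\bar d\bar d'$, and gives
height $0$ to the elements of its field that have no height yet. This move is
legal and preserves (i) and (ii).
\end{proof}

\begin{cor}\label{local}
Let $\KK$ be closed under $\sim^\beta_\theta$.
\begin{enumerate}
\item If $M\in\KK$ and $N\preceq M$, then $N\in\KK$.
\item If $N_0\preceq N_1\preceq\cdots$ and $N_0\in\KK$, then
$\bigcup_{n<\omega}N_n\in\KK$.
\item $M\in\KK$ if and only if $M$ has a cover consisting of small members of
$\KK$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) and (2), apply the lemma to the covers $\{N,M\}$ and $\{N_n:n<\omega\}$.
The ``if'' part of (3) is also immediate from the lemma. For the converse, the
small $N\preceq M$ form a cover by Lemma \ref{lst} and \eqref{coh}, and they lie
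in $\KK$ by (1).
\end{proof}

\subsection{Separation Theorem}

\begin{thm}\label{sep}
Let $\KK$ and $\KK'$ be classes closed under $\sim^\beta_\theta$, in signatures of
size $\le\theta$ that contain $\tau$. Suppose that $\KK\rest\tau$ and
$\KK'\rest\tau$ are disjoint, and put $\mu=(2^\lambda)^+$. Then the closure of
$\KK\rest\tau$ under $\sim^\mu_\lambda$ is disjoint from $\KK'\rest\tau$.
\end{thm}

\begin{proof}
Suppose not. Then there are pairwise disjoint structures $M_0,\dots,M_k$, with
$k\ge1$, $M_0\in\KK$, $M_k\in\KK'$ and the others in the signature $\tau$, such
that II wins each of the games
\[
G_i=\DG^\mu_\lambda(M_i\rest\tau,\,M_{i+1}\rest\tau),\qquad i<k.
\]
Fix a set $U$ of size $>\lambda$ that contains every $M_i$. A
\emph{configuration} $S$ consists of:
\begin{itemize}
\item pairwise disjoint small structures $N_0,\dots,N_k$ on subsets of $U$, where
$N_i$ has the signature of $M_i$, $N_0\in\KK$ and $N_k\in\KK'$;
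\item for each $i<k$, a partial isomorphism $\pi_i$ from $N_i\rest\tau$ to
$N_{i+1}\rest\tau$, and a partial function $h_i$ from
$D_i=(N_i\rest\tau)\cup(N_{i+1}\rest\tau)$ to $\omega$.
\end{itemize}
Write $S\to S'$ if $N_i\preceq N_i'$ for all $i\le k$ and, for all $i<k$,
\begin{enumerate}
\item[(a)] $\pi_i\subseteq\pi_i'$ and $D_i\subseteq\dom(h_i')$;
\item[(b)] $h_i'(a)=h_i(a)\monus2$ for all $a\in\dom(h_i)$;
\item[(c)] every $a\in D_i$ with $h_i'(a)=0$ is in the field of $\pi_i'$.
\end{enumerate}

\begin{claim}[A]
There is no infinite sequence $S^0\to S^1\to\cdots$.
\end{claim}

Given such a sequence, put $N_i^*=\bigcup_nN_i^n$ and $\pi_i^*=\bigcup_n\pi_i^n$.
By Corollary \ref{local}(2), $N_0^*\in\KK$ and $N_k^*\in\KK'$. Each element of
$\bigcup_nD_i^n$ receives a height by (a), reaches height $0$ by (b), and is then
in the field of $\pi_i^*$ by (c). So $\pi_i^*$ is an isomorphism from
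$N_i^*\rest\tau$ onto $N_{i+1}^*\rest\tau$. Composing, we get
$N_0^*\rest\tau\cong N_k^*\rest\tau$. This is impossible, as $\KK\rest\tau$ and
$\KK'\rest\tau$ are disjoint and closed under isomorphism.

By Claim (A) we can define a rank on the set of configurations:
\[
\rho(S)=\sup\{\rho(S')+1:S\to S'\}.
\]

\begin{claim}[B]
$\rho(S)<\mu$ for every configuration $S$.
\end{claim}

Permutations of $U$ act on configurations and preserve $\to$, so they preserve
$\rho$. Since $|U|>\lambda$, every configuration can be moved by a permutation
into one fixed subset of $U$ of size $\lambda$, and this subset carries at most
$2^\lambda$ configurations. So $\rho$ takes at most $2^\lambda$ values. The values
of a rank function form an initial segment of the ordinals, and the claim
follows.

Now let $N_i\preceq M_i$ be small for $i\le k$, and let $(2\alpha,\pi_i,h_i)$ be a
winning state of $G_i$ for $i<k$. By Corollary \ref{local}(1), the structures
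$N_i$ and the restrictions $\pi_i\cap(N_i\times N_{i+1})$ and $h_i\rest D_i$ form
a configuration. Call it an \emph{$\alpha$-configuration}.

\begin{claim}[C]
Every $\alpha$-configuration $S$ has $\rho(S)\ge\alpha$.
\end{claim}

We use induction on $\alpha$. Let $\gamma<\alpha$. In each game $G_i$, let I play
$N_i\rest\tau$ with clock $2\gamma+1$ and then $N_{i+1}\rest\tau$ with clock
$2\gamma$. Player II can answer so as to reach a winning state
$(2\gamma,\pi_i',h_i')$. By Lemma \ref{lst}, choose small $N_i'\preceq M_i$ with
\[
N_i'\supseteq N_i\cup\pi_{i-1}'[N_{i-1}]\cup(\pi_i')^{-1}[N_{i+1}],
\]
omitting the undefined term when $i=0$ or $i=k$. Let $S'$ be the resulting
$\gamma$-configuration. We have $N_i\preceq N_i'$ by \eqref{coh}, and (a) and (b)
hold by the rules of the game. The rules also ensure that $\pi_i'$ matches each
$a\in D_i$ with $h_i'(a)=0$. Its partner lies in $N_i'\cup N_{i+1}'$, which gives
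(c). Thus $S\to S'$ and $\rho(S)>\rho(S')\ge\gamma$, proving the claim.

Since $2\mu=\mu$, the initial states of the games $G_i$, together with any small
$N_i\preceq M_i$, give a $\mu$-configuration. Claims (B) and (C) contradict each
other for this configuration.
\end{proof}

Any two $\Ls$-sentences are closed under a common $\sim^\beta_\theta$, with
$\theta$ bounding the sizes of their signatures, and $\mu<\kappa$. So we have
recovered Shelah's theorem:

\begin{cor}\label{interp}
$\Ls$ has interpolation, and is therefore $\Delta$-closed.
\end{cor}

\section{$\Delta$-closure of Cartagena logic}\label{sdelta}

It remains to express Corollary \ref{local}(3) by a sentence.

\begin{thm}\label{proj}
Every $\Ls$-sentence $\KK$ is projective in $\Lc$.
\end{thm}

\begin{proof}
Choose $\beta$ and $\theta$ such that $\KK$ is closed under $\sim^\beta_\theta$ and
its signature has size $\le\theta$. Let $\lambda$ and $\preceq$ be as in Section
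\ref{smod}. Add a new sort, with variables $u,v,w$, and functions $e_\xi$ for
$\xi<\lambda$ that assign to each $u$ a tuple
$\bar e(u)=(e_\xi(u))_{\xi<\lambda}\in M^\lambda$ in the original structure $M$.
Formally the $e_\xi$ are binary relations, with axioms stating that they are
graphs of functions. Let $N_u$ be the substructure of $M$ enumerated by
$\bar e(u)$. The families $\{N_u\}_u$ that arise from such expansions are exactly
the nonempty families of small substructures of $M$.

Whether $N_u\in\KK$ depends only on the atomic type of $\bar e(u)$ in $M$. Whether
$N_u\preceq N_v$ depends only on that of $\bar e(u)\bar e(v)$. Each of these types
is a conjunction of $\lambda$ literals, and there are at most $2^\lambda<\kappa$
of them. So both conditions are expressed by $\LL_{\kappa\omega}$-formulas.
Consider
\begin{equation}\label{sentence}
\begin{split}
&\forall u\,(N_u\in\KK)\ \wedge\
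\forall u\,\forall v\,\exists w\,(N_u\preceq N_w\wedge N_v\preceq N_w)\\
&\qquad\wedge\ \forall(x_i)_{i<\theta}\bigvee_{f:\theta\to\omega}\
\bigwedge_{X\in\WW_f}\exists u\bigwedge_{i\in X}\ \bigvee_{\xi<\lambda}x_i=e_\xi(u).
\end{split}
\end{equation}
This is a Cartagena sentence, since $\bigwedge_{i\in X}$ is a positively occurring
$X$-conjunction with $p(A)=\{\{i\}:i\in A\}$. It says exactly that the $N_u$
belong to $\KK$ and form a cover of $M$. By Corollary \ref{local}(3), $M$ has an
expansion satisfying \eqref{sentence} if and only if $M\in\KK$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{below} and Corollary \ref{interp}, $\Ls$ is a $\Delta$-closed
logic above $\Lc$. By Theorem \ref{proj}, each $\Ls$-sentence and its complement
are projective in $\Lc$, and hence definable in every $\Delta$-closed logic above
$\Lc$. This proves (2), and (4) is then Corollary \ref{interp}.

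The isomorphism class of a structure of size $<\kappa$ is projective in
$\LL_{\kappa\omega}$: name each element by a singleton predicate, state the atomic
diagram, and say that every element is named. So by Corollary \ref{interp}, some
$\Ls$-sentence separates the nonisomorphic orders $\R$ and $\R\setminus\{0\}$. By
Proposition \ref{reals}, no Cartagena sentence does. This proves (1). Finally,
(1) and (2) show that $\Lc$ is not $\Delta$-closed, and (3) follows.
\end{proof}

\begin{rmk}
The sentence \eqref{sentence} goes beyond $\LL_{\kappa\omega}$ only in its last
conjunct. Thus, once new symbols are allowed, a single universal Cartagena
quantifier suffices for every $\Ls$-sentence.
\end{rmk}

\section*{Further work}

Two questions are left open by this proof. The sentence \eqref{sentence} needs an
expanded signature, so it does not provide a generative syntax for $\Ls$; see
\cite{KVV,Vn} for that problem. Also, Theorem \ref{sep} handles the transitive
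closure in the definition of $\sim^\beta_\theta$ by playing finitely many games
side by side. It does not decide whether the relation ``II wins
$\DG^\beta_\theta(M,N)$'' is itself transitive; see \cite{VV}.

\end{document}
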